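\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ptn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}

\title{Chebyshev potentials, Fubini--Study geodesics, and the arithmetic--geometric mean inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jin and Rubinstein computed the Chebyshev potentials of the
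Fubini--Study metrics on projective space, and deduced that Chebyshev
potentials need not be affine along Mabuchi geodesics. This note gives
a short proof of their formula, directly from the definition. The
quantity whose limit is sought is the $L^m$ norm of a weighted
geometric mean, so the limit can be read off from the
arithmetic--geometric mean inequality. No beta integral, Stirling
asymptotics, or general theorem on Chebyshev potentials is needed.
Their classification of the Fubini--Study geodesics with affine
Chebyshev potential then follows from one second derivative.
\end{abstract}

\section{A conjecture and a formula}

On a polarized toric manifold, a torus-invariant K\"ahler potential is
a convex function of the logarithmic coordinates. Its Legendre
transform is Guillemin's symplectic potential on the moment polytope
\cite{Gui}, and this transform turns the geodesics of Mabuchi, Semmes
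and Donaldson into straight lines \cite{Mab,Sem,Don}.

Now let $L$ be an ample line bundle on any projective manifold $X$,
and let $\calH_L$ be the space of potentials $\varphi$ of smooth
positively curved metrics $e^{-\varphi}$ on $L$. Witt Nystr\"om
\cite{Wit} found a substitute for the symplectic potential, the
Chebyshev potential $c[\varphi]$, which lives on the Okounkov body of
$L$. The toric picture suggests the following statement; see
\cite{Reb} and \cite[Conjecture 1.1]{JR}.

\begin{con}\label{conj}
Along every geodesic $t\mapsto\varphi(t)\in\calH_L$, the function
$c[\varphi(t)]$ is affine in $t$.
\end{con}

Jin and Rubinstein \cite{JR} refuted it by means of an explicit formula
for the hyperplane bundle $H\to\PP^n$. Use the flag
$Y_i=\{Z_0=\cdots=Z_{i-1}=0\}$, the coordinates $z_i=Z_i/Z_n$, and the
trivialization of $H$ by $Z_n$. The Okounkov body is the unit simplex
in $\R^n$. After adjoining the coordinate
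$\alpha_n=1-\alpha_0-\cdots-\alpha_{n-1}$, it becomes
$$
\Delta=\left\{\alpha\in\R_{\geq0}^{n+1}\,\middle|\,
\alpha_0+\cdots+\alpha_n=1\right\}.
$$
For a matrix $M$ indexed by $0,\ldots,n$, write $M^*$ for its conjugate
transpose and $M^{(i)}$ for the block with rows and columns
$i,\ldots,n$, with the convention $\det M^{(n+1)}=1$. For $P$ positive
definite Hermitian, put
$$
\varphi_P:=\log z^*Pz,\qquad
\mu_i(P):=\frac{\det P^{(i)}}{\det P^{(i+1)}},
$$
where $z=(z_0,\ldots,z_{n-1},1)^{\mathsf T}$. The purpose of this note
is to give a short proof of their main result \cite[Theorem 1.2]{JR}.
Throughout, $0\log0=0$ and $0^0=1$.

\begin{thm}[Jin--Rubinstein]\label{main}
For every positive definite Hermitian matrix $P$ of order $n+1$ and
every $\alpha\in\Delta$,
\begin{equation}\label{formula}
c[\varphi_P](\alpha)=\sum_{i=0}^n\alpha_i\log\frac{\alpha_i}{\mu_i(P)}.
\end{equation}
\end{thm}

A version of \eqref{formula}, with the metric fixed and the flag
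varying, was obtained earlier by Chinburg, Guignard and Soul\'e
\cite[Proposition 5.4.1]{CGS}. Both \cite{CGS} and \cite{JR}
orthogonalize the homogeneous coordinates, calculate the $L^2$ norms of
the resulting monomials, and apply Stirling's formula. In \cite{JR} the
calculation goes through polar coordinates and a multivariate beta
integral. It gives \eqref{formula} at rational points, and Witt
Nystr\"om's theorem that $c[\varphi]$ exists and is convex supplies the
rest. Another route is to note that $\varphi_P$ is toric in the new
coordinates (cf.\ \cite[\S4.1]{JR}) and compute a Legendre transform.
This relies on the toric theorem of \cite[\S10.3]{Wit} and on the
Bernstein--Markov comparison of $L^2$ and supremum norms
\cite[\S7]{Wit}.

We keep the coordinates of \cite{CGS,JR}. We also borrow two familiar
ideas from the toric setting: monomials are extremal by symmetry
\cite[Proposition 2.5]{BBLMP}, and the norm of a monomial is governed
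by its peak \cite{SZ}, \cite[\S10.3]{Wit}. The simplification comes
from the identity
$$
\|Ch_{m,\alpha}\|^{2/m}=\|f_\alpha\|_{L^m},
$$
where $Ch_{m,\alpha}$ is the Chebyshev section and $f_\alpha$ is a
weighted geometric mean that does not depend on $m$. Since $L^m$ norms
tend to the maximum, the integral never has to be evaluated. The
argument uses no result of \cite{JR} or \cite{Wit}. It also proves that
the limit defining $c[\varphi_P]$ exists, even on the boundary of
$\Delta$.

For completeness we prove the other results of \cite[\S1]{JR} as well.

\begin{cor}[{\cite[Corollary 1.3]{JR}}]\label{affine}
Let $t\mapsto\varphi_{P(t)}$ be a geodesic. Then $c[\varphi_{P(t)}]$ is
affine in $t$ exactly when $P(t)=T^*e^{tK}T$, with $T$ lower triangular
with positive diagonal and $K$ real diagonal. The geodesic determines
$T$ and $K$.
\end{cor}

This should be compared with the list of all Fubini--Study geodesics.

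\begin{ptn}[{\cite[Proposition 1.4]{JR}}]\label{geod}
The geodesics of the form $t\mapsto\varphi_{P(t)}$ are exactly those
with $P(t)=A^*e^{tD}A$, where $A$ is invertible and $D$ is real
diagonal.
\end{ptn}

\begin{cor}[{\cite[Corollary 1.5]{JR}}]
Conjecture \ref{conj} fails for $H\to\PP^n$, for every $n\geq1$.
\end{cor}

\begin{proof}
Let $K$ be Hermitian and not diagonal. The spectral theorem and
Proposition \ref{geod} show that $P(t)=e^{tK}$ gives a geodesic. A
factorization as in Corollary \ref{affine} would have $T^*T=I$, hence
$T=I$, and would make $P'(0)=K$ diagonal.
\end{proof}

\subsection*{Organization}

Section \ref{secCheb} contains the definitions and the whole proof of
Theorem \ref{main}. Proposition \ref{geod} is proved in Section
\ref{secGeod}, and Corollary \ref{affine} in Section \ref{secAff}.

\section{The Chebyshev potential of a Fubini--Study metric}\label{secCheb}

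\subsection{Background}

A section $s$ of $mH$ is a homogeneous polynomial of degree $m$ in $Z$.
In our chart it is a polynomial in $z_0,\ldots,z_{n-1}$. Its
\emph{leading term} $\ell(s)$ is the nonzero term whose exponent is
lexicographically smallest, and $\ell(ss')=\ell(s)\ell(s')$. For
$\alpha$ in
$$
\Delta(m):=\left\{\alpha\in\Delta\,\middle|\,m\alpha\in\N^{n+1}\right\},
$$
let $A_{m,\alpha}$ be the affine space of sections of $mH$ with leading
term $z^{m\alpha}$ (recall that $z_n=1$).

\begin{dfn}[{\cite[\S\S5, 7]{Wit}, \cite[\S2.1]{JR}}]\label{defc}
Given $\varphi\in\calH_H$ and a smooth positive volume form $dV$, equip
$H^0(\PP^n,mH)$ with the norm
$$
\|s\|^2=\int_{\PP^n}|s|^2e^{-m\varphi}\,dV.
$$
The \emph{Chebyshev section} $Ch_{m,\alpha}$ is the element of
$A_{m,\alpha}$ of least norm. The \emph{Chebyshev potential} is
\begin{equation}\label{limit}
c[\varphi](\alpha):=\lim_{k\to\infty}\frac1{m_k}
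\log\left\|Ch_{m_k,\alpha(k)}\right\|^2,
\end{equation}
where $m_k\to\infty$ and $\Delta(m_k)\ni\alpha(k)\to\alpha$.
\end{dfn}

Changing $dV$ changes the least norms by factors bounded above and
below independently of $m$ and $\alpha$. This has no effect on
\eqref{limit}, so we are free to choose $dV$.

\subsection{Completing squares}

The Gram--Schmidt process for $P$, applied to the standard basis in the
order $e_n,\ldots,e_0$, gives the Cholesky factorization: $P=T^*T$ for
a unique lower triangular $T$ with positive diagonal. Triangularity
gives $(T^*QT)^{(i)}=(T^{(i)})^*Q^{(i)}T^{(i)}$ for any positive
definite $Q$. Taking determinants, as in \cite[Claim 2.13]{JR},
\begin{equation}\label{minors}
\mu_i(T^*QT)=T_{ii}^2\,\mu_i(Q).
\end{equation}
In particular $\mu_i:=\mu_i(P)=T_{ii}^2$, and the linear forms
$W_i:=(TZ)_i/T_{ii}$ satisfy
\begin{equation}\label{squares}
Z^*PZ=\sum_{i=0}^n\mu_i|W_i|^2,\qquad
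W_i\in Z_i+\operatorname{span}(Z_0,\ldots,Z_{i-1}).
\end{equation}

\subsection{Computing the potential}

\begin{proof}[Proof of Theorem \ref{main}]
Let $dV$ be the multiple of $(\ddb\varphi_P)^n$ of total mass one.

\emph{Step 1: the minimizer.} By \eqref{squares}, $\ell(W_i)=z_i$. So
the monomials $W^{m\beta}$, $\beta\in\Delta(m)$, form a basis of
$H^0(\PP^n,mH)$ with distinct leading terms $z^{m\beta}$. Hence, for
$\alpha\in\Delta(m)$, the monomial $W^{m\alpha}$ lies in
$A_{m,\alpha}$, and it has coefficient $1$ in the expansion of every
element of $A_{m,\alpha}$. The basis is orthogonal, because the
rotations $W_j\mapsto e^{\sqrt{-1}\theta_j}W_j$ preserve $Z^*PZ$ and
$dV$, and act on distinct monomials by distinct characters. By
Pythagoras' theorem, $Ch_{m,\alpha}=W^{m\alpha}$.

\emph{Step 2: its peak.} The functions $x_i:=\mu_i|W_i|^2/Z^*PZ$ define
a map $x$ from $\PP^n$ onto $\Delta$. For any $\alpha\in\Delta$,
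consider the continuous function
$$
f_\alpha:=\prod_{i=0}^n\left(x_i/\mu_i\right)^{\alpha_i}.
$$
If $\alpha\in\Delta(m)$, then
$|W^{m\alpha}|^2/(Z^*PZ)^m=f_\alpha^m$, and so
\begin{equation}\label{Lm}
\|Ch_{m,\alpha}\|^{2/m}=\|f_\alpha\|_{L^m(dV)}.
\end{equation}
The weighted arithmetic--geometric mean inequality gives
$\prod_{\alpha_i>0}(x_i/\alpha_i)^{\alpha_i}\leq\sum_ix_i=1$, with
equality where $x=\alpha$. Therefore, for all $\alpha\in\Delta$,
\begin{equation}\label{peak}
\max f_\alpha=\prod_{i=0}^n\left(\alpha_i/\mu_i\right)^{\alpha_i}.
\end{equation}

\emph{Step 3: the limit.} Let $m_k$ and $\alpha(k)\to\alpha$ be as in
Definition \ref{defc}, and fix $q\geq1$. Once $m_k\geq q$,
$$
\|f_{\alpha(k)}\|_{L^q}\leq\|f_{\alpha(k)}\|_{L^{m_k}}\leq\max f_{\alpha(k)}.
$$
As $k\to\infty$, the right side tends to $\max f_\alpha$ by
\eqref{peak}. The left side tends to $\|f_\alpha\|_{L^q}$, since
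$f_{\alpha(k)}\to f_\alpha$ boundedly off the hyperplanes $\{W_i=0\}$.
Letting $q\to\infty$, we see that the middle term tends to
$\max f_\alpha$. In view of \eqref{Lm} and \eqref{peak}, taking
logarithms gives \eqref{formula}.
\end{proof}

\begin{rmk}
The original definition \cite[\S5]{Wit} uses the supremum norm in place
of the $L^2$ norm. For it, Step 3 is unnecessary. Step 1 shows that
$W^{m\alpha}$ minimizes $\int|s|^2e^{-m\varphi_P}d\sigma$ over
$A_{m,\alpha}$ for any rotation-invariant probability measure $\sigma$.
Take $\sigma$ on the orbit $\{x=\alpha\}$. Then every
$s\in A_{m,\alpha}$ satisfies
$$
\sup|s|^2e^{-m\varphi_P}\geq\int f_\alpha^m\,d\sigma=(\max f_\alpha)^m,
$$
with equality for $s=W^{m\alpha}$. So with this definition
\eqref{formula} is exact at every level $m$.
\end{rmk}

\section{Fubini--Study geodesics}\label{secGeod}

\begin{dfn}
A curve $[0,1]\ni t\mapsto\varphi(t)\in\calH_L$, continuous on
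$[0,1]\times X$, is a \emph{geodesic} if
$\Phi(\tau,\cdot):=\varphi(\operatorname{Re}\tau)$ is plurisubharmonic
on $\{0<\operatorname{Re}\tau<1\}\times X$ and satisfies
$(\ddb\Phi)^{n+1}=0$ there.
\end{dfn}

As in \cite{JR}, we quote the standard uniqueness theorem: two
geodesics with the same endpoints coincide \cite{Che,Blo}. The
quantization argument of \cite[\S3]{JR} can be replaced by the
classical construction of geodesics from holomorphic flows, which goes
back to Mabuchi \cite{Mab}.

\begin{proof}[Proof of Proposition \ref{geod}]
If $P(t)=A^*e^{tD}A$, then $\Phi(\tau,z)=\log|e^{\tau D/2}Az|^2$. Thus
$\ddb\Phi$ is the pullback of the standard Fubini--Study form by the
holomorphic map
$$
(\tau,[Z])\mapsto[e^{\tau D/2}AZ]\in\PP^n.
$$
It is semipositive, and its $(n+1)$-st power vanishes because the
target has dimension $n$.

Conversely, given a geodesic $\varphi_{P(t)}$, diagonalize $P(1)$ in a
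basis orthonormal for $P(0)$. This yields $A$ and $D$ such that
$P(t)=A^*e^{tD}A$ for $t=0,1$. Uniqueness extends the equality to all
$t$, since $\varphi_P$ determines $P$.
\end{proof}

\section{Geodesics with affine Chebyshev potential}\label{secAff}

In \cite[\S4]{JR}, Corollary \ref{affine} is obtained by induction on
the order of the matrix. We differentiate twice instead. The following
calculation is a matrix form of the known Hessian of the Iwasawa
projection; see, e.g., \cite[Proposition 5.1]{FL}.

\begin{lem}\label{hessian}
Let $P(t)=T^*e^{tK}T$, where $T$ is lower triangular with positive
diagonal and $K$ is Hermitian. Then
\begin{equation}\label{second}
\frac{d^2}{dt^2}\Big|_{t=0}c[\varphi_{P(t)}](\alpha)
=\sum_{j<k}(\alpha_j-\alpha_k)|K_{jk}|^2.
\end{equation}
\end{lem}

\begin{proof}
If $M(0)=I$, then $(\log\det M)''(0)=\tr\big(M''(0)-M'(0)^2\big)$.
Hence
$$
b_i:=\frac{d^2}{dt^2}\Big|_{t=0}\log\det(e^{tK})^{(i)}
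=\tr\left((K^2)^{(i)}-(K^{(i)})^2\right)
=\sum_{j<i\leq k}|K_{jk}|^2,
$$
with $b_0=b_{n+1}=0$. By \eqref{formula} and \eqref{minors}, the left
side of \eqref{second} equals
$$
-\sum_{i=0}^n\alpha_i(b_i-b_{i+1})=\sum_{i=1}^n(\alpha_{i-1}-\alpha_i)b_i.
$$
The coefficient of $|K_{jk}|^2$ in this sum telescopes to
$\alpha_j-\alpha_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
Write $P(t)=A^*e^{tD}A$, and let $P(0)=T^*T$ be the Cholesky
factorization. Then $U:=AT^{-1}$ is unitary, so $P(t)=T^*e^{tK}T$ with
$K:=U^*DU$ Hermitian. This expression is unique, since $P(0)$
determines $T$, and then $P'(0)=T^*KT$ determines $K$.

If $K$ is diagonal, then $\mu_i(P(t))=T_{ii}^2e^{tK_{ii}}$ by
\eqref{minors}, and \eqref{formula} is affine in $t$. If $K$ is not
diagonal, then \eqref{second} is positive whenever
$\alpha_0>\cdots>\alpha_n>0$.
\end{proof}

\subsection{Discussion}

The last proof shows that, along a Fubini--Study geodesic, it suffices
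to test Conjecture \ref{conj} at a single point with
$\alpha_0>\cdots>\alpha_n$. The counterexample of \cite{JR} is the case
$n=1$, $T=I$,
$K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where
$$
c[\varphi_{P(t)}](\alpha)=\alpha_0\log\alpha_0+\alpha_1\log\alpha_1
+(\alpha_0-\alpha_1)\log\cosh t.
$$
This is convex in $t$ on one half of $\Delta$ and concave on the other.
In any dimension, the right side of \eqref{second} has integral zero
over $\Delta$. That agrees with Witt Nystr\"om's formula
\cite[Theorem 6.2]{Wit}, which expresses $\int_\Delta c[\varphi]$
through the Monge--Amp\`ere energy, a functional that is affine along
geodesics.

\end{document}
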